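\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sVec}{\mathrm{sVec}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\BQ}{BQ}
\DeclareMathOperator{\BM}{BM}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Witt}{Witt}
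\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{The full Brauer group of Sweedler's Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the full Brauer group of Sweedler's Hopf algebra, and of all the Nichols Hopf algebras $E(n)$, over an arbitrary field $k$ of characteristic different from $2$. It is an extension of $\PGSp_{2n}(k)$ by the Brauer--Wall group of $k$, and its cocycle is the Clifford invariant of the Maslov index. As an application, we find the Brauer group of every quasitriangular structure on $E(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Central simple algebras over a field $k$, taken up to Morita equivalence, form the Brauer group $\Br(k)$. The same construction for superalgebras gives the {\em Brauer--Wall} group $\BW(k)$ \cite{W1}. More generally, Azumaya algebras in a braided category $\D$ form a group $\Br(\D)$ \cite{VZ1}, which need not be commutative.

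A finite dimensional Hopf algebra $H$ provides such categories in two ways. The center of $\Rep(H)$ gives the {\em full Brauer group}
\[
\BQ(k,H)=\Br(\Z(\Rep(H)))
\]
of Caenepeel, Van Oystaeyen, and Zhang \cite{CVZ}. An $R$-matrix of $H$ gives a braiding on $\Rep(H)$ and a subgroup $\BM(k,H,R)\subset\BQ(k,H)$.

The basic test case for this theory is Sweedler's four-dimensional Hopf algebra $H_4$, the first member of the family $E(n)$ of Nichols Hopf algebras. The group $\BQ(k,H_4)$ has been studied since the late 1990s, mostly through its subgroups. Van Oystaeyen and Zhang found the subgroups $k^\times/\{\pm1\}$ and $\BM(k,H_4,R_0)\cong\BW(k)\times k$ \cite{VZ2,VZ3}. Carnovale and Cuadra computed $\BM(k,E(n),R)$ for triangular $R$ \cite{CC1}. In \cite{CC2} they took up the problem of describing all of $\BQ(k,H_4)$, and related a part of it to the Brauer group of a non-triangular structure on $E(2)$. Both groups remained undetermined.

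A different approach is due to Davydov and Nikshych \cite{DN}, who built on \cite{ENO}. Comparing the two $\alpha$-inductions of an Azumaya algebra gives a homomorphism
\begin{equation}
\label{partial intro}
\partial:\Br(\D)\to\Aut^{br}(\D),
\end{equation}
which is part of a crossed module. Over an algebraically closed field of characteristic zero they showed that $\partial$ is bijective when $\D$ is a center. They also showed that the classes coming from a braided category $\C\subset\Z(\C)$ are recognized by a triviality condition on the corresponding autoequivalence. For such fields Bontea and Nikshych \cite{BN} computed the autoequivalences, with the result
\begin{equation}
\label{BN formula}
\BQ(k,E(n))\cong\PSp_{2n}(k)\times\mathbb{Z}/2\mathbb{Z}.
\end{equation}
The correspondence has since been developed for Brauer--Picard groupoids of finite tensor categories \cite{SY}, and for fusion categories over non-closed fields \cite{SS}. The latter theory does not apply to $E(n)$, which is not semisimple. We know of no earlier computation of $\BQ(k,H_4)$ over $\mathbb{R}$, over $\mathbb{Q}$, or in positive characteristic.

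In this paper we solve the problem over every field of characteristic different from~$2$.

Our main result, Theorem~\ref{main}, identifies $\BQ(k,E(n))$ with the set $\BW(k)\times\PGSp_{2n}(k)$ equipped with the product
\begin{equation}
\label{law}
(D,\,g)(D',\,g')=\big(D\cdot{}^{\mu(g)}D'\cdot\cl\tau(L,\,gL,\,gg'L),\ gg'\big).
\end{equation}
Here $L$ is a fixed Lagrangian subspace, $\tau$ is the Maslov index with values in the Witt group of $k$, and $\cl$ is the Clifford invariant. The multiplier $\mu(g)$ of a similitude $g$ acts on $\BW(k)$ by rescaling products of odd elements. For Sweedler's algebra we obtain an exact sequence
\[
1\to\BW(k)\to\BQ(k,H_4)\to\PGL_2(k)\to1.
\]

Thus the direct product decomposition \eqref{BN formula} does not persist. The extension is non-split whenever $k$ has a quaternion division algebra (Corollary~\ref{splitting}), and over a local field its cocycle is that of the metaplectic group. We also compute $\BM(k,E(n),R)$ for all $R$ in Corollary~\ref{all R}. This includes the group left open in \cite{CC2}.

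The proof follows the idea of \cite{DN}. We evaluate $\partial$ on small subcategories, and show that an algebra acting trivially on one of them is Morita equivalent to an algebra in its centralizer. The crossed module identity then determines the conjugation action. As in \cite{BN}, the symplectic group appears through an action on $\Ext^1$. The linear algebra in Section~\ref{neutral} uses G.~E.~Wall's parameterization of isometries by bilinear forms \cite{GW}. Its connection with the metaplectic group is known, see, e.g., \cite{Th}.

Section~\ref{prelim} collects background on Azumaya algebras, quadratic forms, and the center of $\Rep(E(n))$. This center is graded by $\mathbb{Z}/2\mathbb{Z}$.

Section~\ref{neutral} computes the Brauer group of its neutral component.

Section~\ref{full} constructs the classes corresponding to similitudes and proves the main theorem.

Section~\ref{applications} treats quasitriangular structures and the splitting question.

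\section{Preliminaries}
\label{prelim}

\subsection{General conventions}

Throughout, $k$ is a field of characteristic different from $2$, and vector spaces are finite dimensional. We suppress associativity constraints. The category of super vector spaces is denoted by $\sVec$, its symmetry by $\sigma$, and the odd line by $\Pi$. We write $|a|$ for the parity of $a$ and $[a,b]$ for the supercommutator. Tensor products of operators obey the Koszul sign rule.

\subsection{Azumaya algebras}

Let $\D$ be the category of modules over a finite dimensional quasitriangular Hopf algebra, and let $c$ be its braiding. If $A$ and $A'$ are algebras in $\D$, then $A\ot A'$ is an algebra, whose multiplication uses $c_{A',A}$. The algebra $A^{\op}$ is obtained by composing the multiplication of $A$ with $c_{A,A}$. Left and right multiplications define algebra homomorphisms
\begin{equation}
\label{azumaya maps}
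A\ot A^{\op}\to\End(A),\qquad A^{\op}\ot A\to\End(A)^{\op}.
\end{equation}
A non-zero algebra $A$ is {\em Azumaya} if both are bijective.

We use the following standard facts, see \cite{VZ1} and \cite[Section 3.3]{DN}. The Azumaya property is invariant under Morita equivalence in $\D$. The Morita classes $[A]$ of Azumaya algebras form the group $\Br(\D)$ under $\ot$. The neutral class consists of the algebras $\End(P)=P\ot P^*$, where $P\neq0$. In particular, $\Br(\sVec)=\BW(k)$ is the group of Morita classes of graded central simple algebras.

\subsection{The $\alpha$-induction}

An algebra $A$ in $\D$ determines two tensor functors $\alpha^\pm:\D\to{}_A\D_A$ to the category of $A$-bimodules:
\[
\alpha^+(X)=A\ot X,\qquad\alpha^-(X)=X\ot A.
\]
The right action on $\alpha^+(X)$ uses $c_{X,A}$, the left action on $\alpha^-(X)$ uses $c_{A,X}$, and the other two actions are by multiplication. By \cite[Theorem 3.1]{VZ1}, $A$ is Azumaya if and only if both functors are equivalences. In that case there are a tensor autoequivalence $\partial_A$ of $\D$ and an isomorphism of tensor functors
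\[
\phi_X:\alpha^+(X)\xrightarrow{\simeq}\alpha^-(\partial_A(X)).
\]
If $X$ centralizes $\D$, then $c_{A,X}$ is a bimodule isomorphism $\alpha^+(X)\to\alpha^-(X)$. It gives a {\em canonical identification} $\partial_A(X)=X$.

The next statement is due to Davydov and Nikshych \cite[Sections 2.8 and 3]{DN}. We recall the argument, since it works over any field.

\begin{proposition}
\label{crossed}
Let $A$ and $A'$ be Azumaya algebras.
\begin{enumerate}
\item[(i)] Up to isomorphism, $\partial_A$ depends only on $[A]$, and $\partial_{A\ot A'}\cong\partial_A\partial_{A'}$. These isomorphisms respect the canonical identifications.
\item[(ii)] One has $[A][A'][A]^{-1}=[\partial_A(A')]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard bimodules as module endofunctors of the category $\D_A$ of right $A$-modules. Then $\alpha^\pm(X)$ is the functor $X\ot-$, with module structure given by the braiding or by its inverse, and the canonical identification is the identity of this functor. This description involves only the module category $\D_A$, which proves Morita invariance. By naturality of the braiding, the composition
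\[
A\ot A'\ot X\xrightarrow{\id\ot\phi'}A\ot\partial_{A'}(X)\ot A'\xrightarrow{\phi\ot\id}\partial_A\partial_{A'}(X)\ot A\ot A'
\]
is a map of $(A\ot A')$-bimodules. This gives the rest of (i). Since $\phi$ is an isomorphism of tensor functors, $\phi_{A'}:A\ot A'\to\partial_A(A')\ot A$ is an isomorphism of algebras, whence (ii).
\end{proof}

\subsection{Quadratic forms and the Maslov index}
\label{forms}

Let $\Witt(k)$ be the Witt group of $k$ and let $I$ be its fundamental ideal. For a space $K$ with a possibly degenerate symmetric bilinear form, $[K]\in\Witt(k)$ denotes the class of the quotient of $K$ by its radical. This class does not change if the form is pulled back along a surjection.

\begin{lemma}
\label{additivity}
For every subspace $K_0\subset K$ one has $[K]=[K_0]+[K_0^\perp]$.
\end{lemma}

\begin{proof}
Dividing by the radical, we may assume that $K$ is non-degenerate. The subspace $N=K_0\cap K_0^\perp$ is isotropic, so $[K]=[N^\perp/N]$. The space $N^\perp/N$ is the orthogonal sum of $K_0/N$ and $K_0^\perp/N$.
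\end{proof}

For a symmetric form $b$ on $U$, let $\Cl(b)$ be the superalgebra generated by the odd space $U$ with relations $uv+vu=b(u,v)$. It is graded central simple if $b$ is non-degenerate. This defines a homomorphism
\[
\cl:\Witt(k)\to\BW(k).
\]
The group $I^2$ is generated by the forms $\langle1,-\zeta,-\zeta',\zeta\zeta'\rangle$, and $\cl$ sends such a form to the class of the quaternion algebra $(\zeta,\zeta')$, see \cite[Chapter V]{La}.

Given a superalgebra $D$ and $\lambda\in k^\times$, let ${}^\lambda D$ be obtained by multiplying all products of two odd elements by $\lambda$. This defines an action of $k^\times/k^{\times2}$ on $\BW(k)$, and ${}^\lambda\cl(b)=\cl(\lambda b)$.

Let $W=k^{2n}$, $n\geq1$, with coordinate functions $x_1,\dots,x_n,y_1,\dots,y_n\in W^*$. Set
\[
r(v,w)=\sum_ix_i(v)y_i(w),\qquad\omega(v,w)=r(v,w)-r(w,v).
\]
The form $r$ vanishes on the Lagrangian subspaces $L=\{y=0\}$ and $L'=\{x=0\}$. Let $\GSp(W)$ be the group of $g\in GL(W)$ with $\omega(gv,gw)=\mu(g)\omega(v,w)$ for some $\mu(g)\in k^\times$, and let $\PGSp(W)=\GSp(W)/k^\times$.

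The {\em Maslov index} $\tau(L_1,L_2,L_3)\in\Witt(k)$ of three Lagrangian subspaces is the class of the symmetric form $\omega(v_1,v_2')$ on the space
\[
\{(v_1,v_2,v_3)\in L_1\oplus L_2\oplus L_3\mid v_1+v_2+v_3=0\},
\]
see \cite{W2}. This form is zero if two of the subspaces coincide.

\subsection{The center of $\Rep(E(n))$}
\label{center}

The Hopf algebra $E(n)$ is generated by a grouplike element $\kappa$ and elements $x_1,\dots,x_n$, with
\[
\kappa^2=1,\quad\kappa x_i=-x_i\kappa,\quad x_ix_j=-x_jx_i,\quad\Delta(x_i)=x_i\ot1+\kappa\ot x_i.
\]
It has dimension $2^{n+1}$, and $E(1)=H_4$. Thus $\C=\Rep(E(n))$ is the category of super vector spaces with odd anticommuting operators $x_i$, which act on tensor products by the Leibniz rule.

Let $\Z=\Z(\C)$. Its objects are pairs $(Y,\gamma^Y)$, where $\gamma^Y_X:X\ot Y\to Y\ot X$ is a half braiding, and $c_{X,Y}=\gamma^Y_X$. We embed $\sVec$ in $\Z$ using $\sigma$. The double braiding with $\Pi$ is an involutive tensor automorphism $z$ of the identity functor. Its eigenspaces give a grading
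\[
\Z=\B\oplus\Z_-,
\]
where $\B$ is the centralizer of $\Pi$. The following description is well known, cf.\ \cite{CC2,BN}.

\begin{proposition}
\label{B}
The category $\B$ consists of super vector spaces with an action of $W^*$ by odd anticommuting operators. These operators act on tensor products by the Leibniz rule, and
\begin{equation}
\label{braiding}
c=\sigma\circ\prod_i(1-x_i\ot y_i).
\end{equation}
The forgetful functor $\B\to\C$ forgets the operators $y_i$. The category $\Z_-$ is non-zero.
\end{proposition}

\begin{proof}
Let $Y\in\B$ and write $\gamma^Y_X=\sigma\rho_X$. Since $\rho$ is natural, multiplicative, and trivial on $\Pi$, it is a coaction on $Y$ of the Hopf superalgebra $\Lambda(x_1,\dots,x_n)$. Hence $\rho=\prod_i(1-x_i\ot y_i)$ for unique odd anticommuting operators $y_i$ on $Y$. The maps $\rho_X$ are morphisms in $\C$ exactly when every $y_i$ anticommutes with every $x_j$. Multiplying half braidings gives the Leibniz rule for the $y_i$.

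So $\B=\Rep(E(2n))$, while $\Z$ is the category of modules over the Drinfeld double of $E(n)$. These algebras have different dimensions, $2^{2n+1}$ and $2^{2n+2}$, so $\Z\neq\B$.
\end{proof}

The forgetful functor $\Z\to\sVec$ is a tensor functor, so it preserves Morita equivalences. For $a\in\Br(\Z)$ or $a\in\Br(\B)$, let $F(a)$ be the graded Morita class of the underlying superalgebra of a representative of $a$. We have $F(D)=D$ for $D\in\BW(k)$. Therefore $\BW(k)$ is a subgroup of both $\Br(\B)$ and $\Br(\Z)$. It is central in $\Br(\B)$, because $\sVec$ centralizes $\B$.

\section{The Brauer group of the neutral component}
\label{neutral}

\subsection{The action on extensions}

For $w\in W$ let $X_w\in\B$ have an even basis vector $e_0$ and an odd basis vector $e_1$, with
\[
\xi\cdot e_0=\xi(w)e_1,\qquad\xi\cdot e_1=0,\qquad\xi\in W^*.
\]
The exact sequences $0\to\Pi\to X_w\to\be\to0$ identify $W$ with $\Ext^1(\be,\Pi)$.

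Let $A$ be an Azumaya algebra in $\B$. Using the canonical identification $\partial_A(\Pi)=\Pi$, the functor $\partial_A$ induces a linear automorphism $g_A$ of $W$. By Proposition~\ref{crossed}, the map $[A]\mapsto g_A$ is a homomorphism.

\begin{lemma}
\label{criterion}
One has $g_Aw=w'$ if and only if there is an odd element $t\in A$ such that
\begin{equation}
\label{t conditions}
\xi\cdot t=\xi(w'-w),\qquad[t,a]=\big(r(-,w')-r(w,-)\big)\cdot a
\end{equation}
for all $\xi\in W^*$ and $a\in A$.
\end{lemma}

\begin{proof}
The equality $g_Aw=w'$ means that there is a bimodule map $\phi:A\ot X_w\to X_{w'}\ot A$ inducing $c_{A,\Pi}$ on the subobject $A\ot\Pi$ and the identity on the quotient $A$. A left $A$-linear even map with these two properties is given by
\[
\phi(1\ot e_1)=e_1\ot1,\qquad\phi(1\ot e_0)=e_0\ot1+e_1\ot t,
\]
where $t$ is odd. It commutes with $W^*$ exactly when the first condition in \eqref{t conditions} holds.

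It is right $A$-linear exactly when $\phi(c(e_i\ot a))=\phi(1\ot e_i)a$ for $i=0,1$. For $i=1$ this is automatic. By \eqref{braiding},
\begin{align*}
c_{X_w,A}(e_0\ot a)&=a\ot e_0+(-1)^{|a|}\,(r(w,-)\cdot a)\ot e_1,\\
c_{A,X_{w'}}(a\ot e_0)&=e_0\ot a+e_1\ot(r(-,w')\cdot a).
\end{align*}
Hence
\[
\phi(c(e_0\ot a))=e_0\ot a+e_1\ot\big(r(-,w')\cdot a+(-1)^{|a|}at-r(w,-)\cdot a\big).
\]
Comparing with $e_0\ot a+e_1\ot ta$ gives the second condition.
\end{proof}

\begin{proposition}
\label{kernel B}
The homomorphism $[A]\mapsto g_A$ takes values in $\Sp(W)$, and its kernel is $\BW(k)$.
\end{proposition}

\begin{proof}
Put $g=g_A$. Let $t_w$ satisfy \eqref{t conditions} for the pair $w,\,gw$. Then
\[
[t_w,t_v]=r(gv-v,\,gw)-r(w,\,gv-v).
\]
The left side is symmetric in $v$ and $w$. Antisymmetrizing the right side gives $\omega(gv,gw)=\omega(v,w)$.

If $A\in\sVec$, then $t=0$ shows that $g=\id$. Conversely, suppose $g=\id$. Then $t_w$ is annihilated by $W^*$, and $[t_w,-]$ is the action of $\omega(-,w)$. Letting $w$ run over a basis, we obtain a linear map $\xi\mapsto t_\xi$ from $W^*$ to the odd part of $A$ with
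\[
\xi\cdot a=[t_\xi,a],\qquad[t_\xi,t_\eta]=\xi\cdot t_\eta=0.
\]
Let $A_0$ be the superalgebra $A$ with the zero action of $W^*$. Let $M$ and $N$ be copies of $A$ with the actions $\xi\cdot m=t_\xi m$ and $\xi\cdot m=-(-1)^{|m|}mt_\xi$, respectively. Then $M$ is an $(A,A_0)$-bimodule in $\B$, and $N$ is an $(A_0,A)$-bimodule in $\B$. Multiplication gives isomorphisms $M\ot_{A_0}N\cong A$ and $N\ot_AM\cong A_0$ in $\B$. So $[A]=[A_0]\in\BW(k)$.
\end{proof}

\subsection{Clifford algebras in $\B$}

\begin{definition}
A {\em Wall triple} $U=(U,\beta,p)$ consists of a vector space $U$, a linear map $p:U\to W$, and a non-degenerate bilinear form $\beta$ on $U$ such that
\begin{equation}
\label{wall}
\beta(v,u)-\beta(u,v)=\omega(pu,pv),\qquad u,v\in U.
\end{equation}
\end{definition}

These are odd counterparts of the pairs $(B,\beta)$ in \cite[Section 5.1]{DN}. By \eqref{wall} the form
\[
b_U(u,v)=\beta(u,v)+r(pu,pv)
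\]
is symmetric. It agrees with $\beta$ on $p^{-1}(L)$, and we set
\[
m(U)=[p^{-1}(L)]\in\Witt(k).
\]
Define $t_U:W\to U$ and $g_U:W\to W$ by
\begin{equation}
\label{tU}
\beta(u,t_Uw)=\omega(pu,w),\qquad g_U=\id+p\,t_U.
\end{equation}

The {\em opposite} triple $U^{\op}$ has the same $U$ and $p$, and the form $(u,v)\mapsto-\beta(v,u)$. The {\em product} $U*U'$ is the space $U\oplus U'$ with the map $p+p'$ and the form
\begin{equation}
\label{product form}
\beta''(u+u',\,v+v')=\beta(u,v)-\omega(pu,p'v')+\beta'(u',v').
\end{equation}
This form satisfies \eqref{wall}. It is block triangular, hence non-degenerate.

\begin{lemma}
\label{triples}
\begin{enumerate}
\item[(i)] One has $g_{U*U'}=g_Ug_{U'}$ and $g_{U^{\op}}=g_U^{-1}$.
\item[(ii)] Every $g\in\Sp(W)$ equals $g_U$ for some Wall triple $U$.
\item[(iii)] If $g_U=\id$, then $b_U$ is non-degenerate, $\det b_U=\det\beta$, and $[b_U]=m(U)$.
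\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{product form}, $t_{U*U'}w=t_U(g_{U'}w)+t_{U'}w$. This gives the first formula. By \eqref{wall} and \eqref{tU}, $\beta(t_Uw,u)=\omega(pu,g_Uw)$. Thus $t_{U^{\op}}(g_Uw)=-t_Uw$, which gives the second.

(ii) Let $U=(g-\id)W$, let $p$ be the inclusion, and set
\begin{equation}
\label{standard}
\beta(u,\,gw-w)=\omega(u,w).
\end{equation}
This form is well defined because $U=\ker(g-\id)^\perp$, and non-degenerate because $\omega$ is. Expanding $\omega(gv-v,\,gw-w)$ gives \eqref{wall}. We have $t_U=g-\id$, so $g_U=g$.

(iii) Here $U_0=t_U(W)$ lies in $\ker p$. Write $r(pu,pv)=\beta(u,Nv)$. The operator $N$ vanishes on $\ker p$, and by \eqref{tU} its image lies in $U_0$. So $N^2=0$ and $\det b_U=\det\beta\neq0$.

Since $b_U(u,t_Uw)=\omega(pu,w)$, the subspaces $U_0$ and $\ker p$ are orthogonal complements of each other for $b_U$. In particular, $U_0$ is isotropic. The subspace $p^{-1}(L)$ contains $\ker p$, so its orthogonal complement lies in $U_0$. Lemma~\ref{additivity} now gives $[b_U]=m(U)$.
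\end{proof}

Let $\Cl(U)$ be the superalgebra $\Cl(b_U)$, on which $\xi\in W^*$ acts by the odd derivation with $\xi\cdot u=\xi(pu)$ for $u\in U$. These derivations anticommute, so $\Cl(U)$ is an algebra in $\B$. For $n=\dim U=1$ these are, up to normalization, the two-dimensional Azumaya algebras of \cite{CC2}.

\begin{proposition}
\label{clifford}
The algebra $\Cl(U)$ is Azumaya, $g_{\Cl(U)}=g_U$, and
\[
\Cl(U)\ot\Cl(U')\cong\Cl(U*U').
\]
If $g_U=\id$, then $[\Cl(U)]=\cl m(U)$.
\end{proposition}

\begin{proof}
For $u\in U$ and $u'\in U'$, formula \eqref{braiding} gives
\[
c(u'\ot u)=-u\ot u'+r(p'u',pu)\,1\ot1.
\]
So $uu'+u'u=r(p'u',pu)=b_{U*U'}(u,u')$ in $\Cl(U)\ot\Cl(U')$. We obtain a surjective homomorphism from $\Cl(U*U')$ to this algebra. It commutes with $W^*$, and it is bijective by dimension.

Similarly, the product of $u,v\in U$ in $\Cl(U)^{\op}$ is $-vu+r(pu,pv)$, so their anticommutator is $b_{U^{\op}}(u,v)$. A product of generators in $\Cl(U)^{\op}$ equals the reversed product in $\Cl(U)$, up to sign and terms of lower degree. Hence $\Cl(U)^{\op}\cong\Cl(U^{\op})$.

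By Lemma~\ref{triples}(i) and (iii), the sources of both maps \eqref{azumaya maps} are Clifford algebras of non-degenerate forms. They are graded simple, so these maps are injective, and hence bijective. Thus $\Cl(U)$ is Azumaya.

Let $t=t_Uw$ and $w'=g_Uw$. Then $\xi\cdot t=\xi(w'-w)$, and for $u\in U$
\[
[t,u]=\beta(u,t)+r(pu,pt)=r(pu,w')-r(w,pu).
\]
Odd derivations that agree on $U$ are equal, so \eqref{t conditions} holds. Therefore $g_{\Cl(U)}=g_U$.

If $g_U=\id$, then $[\Cl(U)]\in\BW(k)$ by Proposition~\ref{kernel B}. Applying $F$ shows that this class is $\cl(b_U)$, which equals $\cl m(U)$ by Lemma~\ref{triples}(iii).
\end{proof}

\subsection{The multiplication law}

\begin{lemma}
\label{maslov}
Let $U$ and $U'$ be Wall triples, and put $g=g_U$, $g'=g_{U'}$. Then
\[
m(U*U')=m(U)+m(U')+\tau(L,\,gL,\,gg'L).
\]
\end{lemma}

\begin{proof}
Note that $g$ and $g'$ are symplectic by Propositions~\ref{kernel B} and~\ref{clifford}. Let $K=(p+p')^{-1}(L)$, with the symmetric form \eqref{product form}. The subspace $K_0=p^{-1}(L)\oplus p'^{-1}(L)$ is an orthogonal sum, of class $m(U)+m(U')$. By Lemma~\ref{additivity}, it remains to compute the class of its orthogonal complement $K_0^\perp$ in $K$.

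Since $L$ is Lagrangian, the linear functions vanishing on $p^{-1}(L)$ are the functions $\omega(p-,l)$ with $l\in L$, and similarly for $p'$. So $v+v'\in K$ lies in $K_0^\perp$ if and only if
\begin{equation}
\label{orthogonality}
\beta'(-,v')=\omega(p'-,l),\qquad\beta(-,v)-\omega(p-,p'v')=\omega(p-,l+l')
\end{equation}
for some $l,l'\in L$. For given $l,l'$, these equations have the unique solution
\[
v'=t_{U'}l,\qquad v=t_U(l'+g'l)
\]
in $U\oplus U'$. It satisfies $pv+p'v'=gl'+gg'l-l-l'$. Hence it lies in $K$ exactly when $gl'+gg'l\in L$. Setting
\[
v_2=gl',\qquad v_3=gg'l,\qquad v_1=-v_2-v_3,
\]
we obtain a linear surjection onto $K_0^\perp$ from the space defining $\tau(L,gL,gg'L)$.

By \eqref{orthogonality}, and since $pv+p'v'\in L$ and $p'v'=g'l-l$,
\begin{align*}
\beta''(v+v',\,v+v')&=\omega(pv,\,l+l')+\omega(p'v',\,l)=-\omega(p'v',\,l')\\
&=\omega(l',\,g'l)=\omega(v_2,v_3)=\omega(v_1,v_2).
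\end{align*}
Thus $[K_0^\perp]=\tau(L,gL,gg'L)$.
\end{proof}

\begin{theorem}
\label{Br B}
The class
\[
s(g)=[\Cl(U)]\cdot(\cl m(U))^{-1}\in\Br(\B)
\]
depends only on $g=g_U$. Every element of $\Br(\B)$ is uniquely of the form $D\,s(g)$ with $D\in\BW(k)$ and $g\in\Sp(W)$, and
\begin{equation}
\label{cocycle}
s(g)s(g')=\cl\tau(L,\,gL,\,gg'L)\,s(gg').
\end{equation}
\end{theorem}

\begin{proof}
Denote the class in the statement by $s_U$. Since $\BW(k)$ is central, Proposition~\ref{clifford} and Lemma~\ref{maslov} give
\[
s_Us_{U'}=\cl\tau(L,\,g_UL,\,g_Ug_{U'}L)\,s_{U*U'}.
\]
Also $s_U=1$ when $g_U=\id$. It follows that $s_Us_{U'}=1$ whenever $g_Ug_{U'}=\id$. Fixing $U'$ and varying $U$, we see that $s_U$ depends only on $g_U$. This proves \eqref{cocycle} as well. The remaining assertion follows from Proposition~\ref{kernel B} and Lemma~\ref{triples}(ii).
\end{proof}

\section{The full Brauer group and symplectic similitudes}
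\label{full}

\subsection{Two invariants of an Azumaya algebra in the center}

The object $\Pi$ is the only simple object $S$ of $\Z$ with $\Ext^1(\be,S)\neq0$. So $\partial_A(\Pi)\cong\Pi$ for every Azumaya algebra $A$ in $\Z$. This isomorphism is now determined only up to a scalar. The action on $\Ext^1(\be,\Pi)=W$ therefore gives a homomorphism
\[
\pi:\Br(\Z)\to\PGL(W).
\]
If $A\in\B$, then $\pi[A]$ is the class of $g_A$.

The functor $\partial_A$ also restricts to a tensor autoequivalence of $\sVec$. Up to isomorphism, such an autoequivalence is determined by the scalar giving its tensor structure on $\Pi\ot\Pi$, taken modulo squares. This gives a homomorphism
\[
\nu:\Br(\Z)\to k^\times/k^{\times2}.
\]

\begin{proposition}
\label{kernel nu}
The kernel of $\nu$ is the image of $\Br(\B)$.
\end{proposition}

\begin{proof}
For $A\in\B$ the canonical identification trivializes $\partial_A$ on $\sVec$.

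Conversely, suppose that $\partial_A$ is trivialized on $\sVec$. Let $e_1$ be a basis vector of $\Pi$. Then $\phi_\Pi(1\ot e_1)=e_1\ot\theta$ for a morphism $\theta:\be\to A$ in $\Z$, which we view as an element of $A$. Since $\phi_\Pi$ is a bimodule map, $\theta a=z(a)\theta$ for all $a\in A$. Since $\phi$ is compatible with the isomorphism $\Pi\ot\Pi\cong\be$, we have $\theta^2=1$.

Let $e$ be a non-zero one of the two idempotents $(1\pm\theta)/2$. The bimodule $A=\alpha^+(\be)$ is simple, so $AeA=A$. Hence $Ae$ and $eA$ give a Morita equivalence in $\Z$ between $A$ and $eAe$. Elements of $eAe$ commute with $\theta$, so they are fixed by $z$. Thus $eAe\in\B$.
\end{proof}

\subsection{Azumaya algebras associated to similitudes}

For $\lambda\in k^\times$ define a tensor automorphism $\Theta_\lambda$ of $\C$ as follows. It is the identity on super vector spaces and on morphisms. On $\Theta_\lambda(X)$ the generator $x_i$ acts by $x_i$ on even vectors and by $\lambda x_i$ on odd vectors. The tensor structure
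\[
\Theta_\lambda(X)\ot\Theta_\lambda(Y)\to\Theta_\lambda(X\ot Y)
\]
is multiplication by $\lambda$ on products of two odd vectors, and the identity on the other homogeneous products. Then $\Theta_\lambda\Theta_{\lambda'}=\Theta_{\lambda\lambda'}$.

We use the same symbol for the induced autoequivalence of $\Z$. To find it on $\B$, adjoin $\sqrt\lambda$ to $k$. Rescaling odd vectors by $\sqrt\lambda$ identifies $\Theta_\lambda$ with the strict tensor functor that replaces $x_i$ by $\sqrt\lambda\,x_i$. By \eqref{braiding}, the latter replaces $y_i$ by $y_i/\sqrt\lambda$. So on $\Theta_\lambda(X)$ the generator $y_i$ acts by $\lambda^{-1}y_i$ on even vectors and by $y_i$ on odd vectors.

Let $h_\lambda(x,y)=(\lambda x,y)$. This is a similitude with multiplier $\lambda$, and $h_\lambda L=L$. The above description gives
\begin{equation}
\label{Theta}
\begin{gathered}
\Theta_\lambda(X_w)=X_{\lambda^{-1}h_\lambda w},\qquad\Theta_\lambda(D)={}^\lambda D,\\
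\Theta_\lambda(\Cl(U,\beta,p))\cong\Cl(U,\lambda\beta,h_\lambda p),
\end{gathered}
\end{equation}
where $D$ is any algebra in $\sVec$.

The next construction is a version of the one given in \cite{VZ2} for Hopf automorphisms.

\begin{proposition}
\label{T}
For each $\lambda\in k^\times$ there is a class $T_\lambda\in\Br(\Z)$ such that $\partial_{T_\lambda}\cong\Theta_\lambda$ and
\begin{equation}
\label{FT}
F(aT_\lambda)=F(a)\qquad\text{for all }a\in\Br(\Z).
\end{equation}
In particular, $\pi(T_\lambda)$ is the class of $h_\lambda$ and $\nu(T_\lambda)$ is the class of $\lambda$.
\end{proposition}

\begin{proof}
Let $\Z^\lambda$ be the category of objects $M\in\C$ equipped with isomorphisms
\[
\delta^M_X:X\ot M\to M\ot\Theta_\lambda(X)
\]
that are natural and multiplicative in $X\in\C$. As for the ordinary center, $\bigoplus_\lambda\Z^\lambda$ is a rigid monoidal category. It is graded by $k^\times$, and $\Z^1=\Z$.

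Consider the coend $M=\int^{Y\in\C}Y\ot{}^*\Theta_\lambda(Y)$. Its underlying vector space is $E(n)^*$, so $M\neq0$. The adjunction between $X^*\ot-$ and $X\ot-$ gives isomorphisms
\[
X\ot M\cong\int^YY\ot{}^*\Theta_\lambda(X^*\ot Y)\cong M\ot\Theta_\lambda(X),
\]
which make $M$ an object of $\Z^\lambda$.

Then $A=M\ot M^*$ is an algebra in $\Z$. Evaluation induces an isomorphism $M^*\ot_AM\cong\be$, as one sees on the underlying vector spaces. Consequently
\[
G:\Z\to{}_A\Z_A,\qquad G(Y)=M\ot Y\ot M^*,
\]
is a tensor equivalence, with inverse $N\mapsto M^*\ot_AN\ot_AM$. Consider the isomorphisms
\begin{equation}
\label{two isos}
\gamma^Y_M\ot\id:G(Y)\to\alpha^-(Y),\qquad
\id\ot\delta^{M^*}_{\Theta_\lambda(Y)}:G(\Theta_\lambda(Y))\to\alpha^+(Y).
\end{equation}
The first is a morphism in $\Z$ by naturality of $\gamma^Y$ with respect to the maps $\delta^M_X$. The second is a morphism in $\Z$ by naturality of $\delta^{M^*}$ with respect to the half braiding of $\Theta_\lambda(Y)$. Both are bimodule maps, because $\gamma$ and $\delta$ are compatible with the evaluation $M^*\ot M\to\be$. Both are multiplicative in $Y$.

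Thus $\alpha^-\cong G$ and $\alpha^+\cong G\Theta_\lambda$ as tensor functors. So $A$ is Azumaya and $\partial_A\cong\Theta_\lambda$. Set $T_\lambda=[A]$.

For any algebra $A'$ in $\Z$, the multiplication of $A'\ot A$ uses only the half braiding of $A'$. Hence
\[
\gamma^{A'}_M\ot\id:M\ot A'\ot M^*\to A'\ot A
\]
is an isomorphism of algebras in $\C$. Its source is a graded matrix algebra over $A'$, which proves \eqref{FT}. The last assertion follows from \eqref{Theta} and the definition of $\Theta_\lambda$.
\end{proof}

\begin{lemma}
\label{minus one}
There is an Azumaya algebra $A$ in $\B$ with $g_A=-\id$ whose class in $\Br(\Z)$ is trivial.
\end{lemma}

\begin{proof}
Choose a non-zero $P\in\Z_-$ and let $A=P\ot P^*\in\B$. By \eqref{two isos} with $\lambda=1$ and $M=P$, the maps
\[
\phi_X=(c_{P,X}\ot\id)(\id\ot c_{X,P^*}^{-1})
\]
form a natural isomorphism $\alpha^+\cong\alpha^-$. We have $\phi_{\be}=\id$. Since $P^*\in\Z_-$, we have $\phi_\Pi=-c_{A,\Pi}$. This differs by a sign from the canonical identification, so $g_A=-\id$.
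\end{proof}

\begin{proposition}
\label{exact}
The homomorphism $\pi$ gives an exact sequence
\begin{equation}
\label{sequence}
1\to\BW(k)\to\Br(\Z)\to\PGSp(W)\to1.
\end{equation}
\end{proposition}

\begin{proof}
Let $a\in\Br(\Z)$ and let $\lambda$ represent $\nu(a)$. By Propositions~\ref{kernel nu} and~\ref{T}, $a=[A]T_\lambda$ with $A\in\B$. So $\pi(a)$ is the class of $g_Ah_\lambda$. Together with Theorem~\ref{Br B}, this shows that the image of $\pi$ is $\PGSp(W)$. Clearly $\BW(k)\subset\ker\pi$.

Suppose $\pi(a)=1$. Then $g_Ah_\lambda$ is a scalar, so its multiplier $\lambda$ is a square. By Proposition~\ref{kernel nu}, $a=[A']$ with $A'\in\B$. The map $g_{A'}$ is both scalar and symplectic, so it equals $\pm\id$. By Lemma~\ref{minus one} we may choose $A'$ with $g_{A'}=\id$. Then $a\in\BW(k)$ by Proposition~\ref{kernel B}.
\end{proof}

\subsection{Description of the full Brauer group of $E(n)$}

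We keep the notation $s(g)$ for the image in $\Br(\Z)$ of the class from Theorem~\ref{Br B}. Every similitude is uniquely of the form $gh_\lambda$ with $g\in\Sp(W)$. Extend $s$ to $\GSp(W)$ by
\[
s(gh_\lambda)=s(g)T_\lambda.
\]

\begin{theorem}
\label{main}
Let $k$ be any field of characteristic different from $2$, and let $n\geq1$. The map $s$ factors through $\PGSp(W)$, and
\[
\BW(k)\times\PGSp(W)\to\BQ(k,E(n)),\qquad(D,\,g)\mapsto D\,s(g),
\]
is a bijection. Under this bijection the multiplication of $\BQ(k,E(n))$ is given by \eqref{law}.
\end{theorem}

\begin{proof}
By Proposition~\ref{exact}, $T_\lambda T_{\lambda'}=DT_{\lambda\lambda'}$ for some $D\in\BW(k)$. Applying $F$ and using \eqref{FT}, we get $D=1$. Thus $\lambda\mapsto T_\lambda$ is a homomorphism.

Next we compute conjugation by $T_\lambda$. Replacing a Wall triple $(U,\beta,p)$ by $(U,\lambda\beta,h_\lambda p)$ replaces $g_U$ by $h_\lambda g_Uh_\lambda^{-1}$ and $m(U)$ by $\lambda m(U)$. So Proposition~\ref{crossed}(ii) and \eqref{Theta} give
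\[
T_\lambda DT_\lambda^{-1}={}^\lambda D,\qquad T_\lambda s(g)T_\lambda^{-1}=s(h_\lambda gh_\lambda^{-1})
\]
for $D\in\BW(k)$ and $g\in\Sp(W)$. Recall that $s(g)$ commutes with $\BW(k)$ for $g\in\Sp(W)$, and that $h_\lambda L=L$. Using \eqref{cocycle}, we obtain for all $g,g'\in\GSp(W)$
\begin{equation}
\label{relations}
s(g)Ds(g)^{-1}={}^{\mu(g)}D,\qquad s(g)s(g')=\cl\tau(L,\,gL,\,gg'L)\,s(gg').
\end{equation}

Now let $\zeta\in k^\times$, $\zeta\neq1$. We claim that $s(\zeta\,\id)=1$. We have $\zeta\,\id=dh_{\zeta^2}$, where $d(x,y)=(\zeta^{-1}x,\zeta y)$. The class $s(\zeta\,\id)=s(d)T_{\zeta^2}$ lies in $\BW(k)$ by Proposition~\ref{exact}. By \eqref{FT} it equals $F(s(d))$.

Represent $d$ by the triple \eqref{standard}, for which $U=W$. The forms $\beta$ and $b_U$ vanish on $L$ and on $L'$. In particular, $m(U)=0$ and $s(d)=[\Cl(U)]$. For $u\in L$ and $v\in L'$,
\[
b_U(u,v)=\frac{\omega(u,v)}{\zeta-1}+r(u,v)=\frac{\zeta}{\zeta-1}\,r(u,v).
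\]
So $b_U$ is hyperbolic and $F(s(d))=1$. This proves the claim.

By \eqref{relations}, $s$ therefore factors through $\PGSp(W)$. It is a set-theoretic section of $\pi$, so the map in the statement is bijective by Proposition~\ref{exact}. The relations \eqref{relations} give \eqref{law}.
\end{proof}

\begin{remark}
The proof supplies representatives. Every Azumaya algebra in $\Z$ is Morita equivalent to $D\ot\Cl(U)\ot\End(M)$, where $D$ is graded central simple, $U$ is a Wall triple of dimension at most $2n$, and $M$ is the object of dimension $2^{n+1}$ from Proposition~\ref{T}.
\end{remark}

\section{Quasitriangular structures and the metaplectic group}
\label{applications}

\subsection{The Brauer groups $\BM(k,E(n),R)$}

For a subspace $V\subset W$, let $\B_V\subset\B$ consist of the objects killed by the annihilator $V^0\subset W^*$. This is the category $\Rep(E(\dim V))$, with the braiding determined by $r|_V$.

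By \cite{PV}, the $R$-matrices of $E(n)$ are indexed by $n\times n$ matrices $N$. Up to normalization of $N$, the corresponding braidings are $\sigma\circ\prod_{i,j}(1-N_{ij}x_i\ot x_j)$. So each of these braided categories is $\B_V$ for $V=\{y=Nx\}$. The following result is a counterpart, over an arbitrary field, of \cite[Theorem 4.3]{DN} for this family.

\begin{corollary}
\label{all R}
The map $\Br(\B_V)\to\Br(\B)$ is injective. Its image consists of the classes $D\,s(g)$, where $D\in\BW(k)$ and $g\in\Sp(W)$ is the identity on $V^\perp$. The multiplication is given by \eqref{cocycle}.
\end{corollary}

\begin{proof}
Suppose that $P\in\B$ and $\End(P)\in\B_V$. Each $\xi\in V^0$ acts on $P$ by an odd operator that supercommutes with $\End(P)$. Such an operator is zero, so $P\in\B_V$. This proves injectivity.

If $A\in\B_V$ and $w\in V^\perp$, then $\omega(-,w)$ acts on $A$ by zero. Lemma~\ref{criterion} with $t=0$ gives $g_Aw=w$. Conversely, if $g$ is the identity on $V^\perp$, then $(g-\id)W\subset V$. So the Clifford algebra of the triple \eqref{standard} lies in $\B_V$.
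\end{proof}

\begin{remark}
If $V$ is Lagrangian, we may conjugate it to $L$. The cocycle \eqref{cocycle} is trivial on the stabilizer of $L$. Hence $\Br(\B_V)$ is the product of $\BW(k)$ and the additive group of symmetric $n\times n$ matrices, as in \cite{VZ3,CC1}. The case $n=1$, $V=W$ is the Brauer group of $E(2)$ considered in \cite{CC2}. It is a central extension of $SL_2(k)$ by $\BW(k)$.
\end{remark}

\subsection{Splitting of the extensions}

\begin{corollary}
\label{splitting}
\begin{enumerate}
\item[(i)] The central extension $\Br(\B)\to\Sp(W)$ splits if and only if every quaternion algebra over $k$ splits.
\item[(ii)] If $k$ has a quaternion division algebra, then \eqref{sequence} does not split.
\item[(iii)] Formula \eqref{BN formula} holds over every algebraically closed field of characteristic different from $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Suppose that all quaternion algebras split, so that $\cl$ is trivial on $I^2$. For a Wall triple $U$ set
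\[
s'_U=[\Cl(U)]\cdot\cl\big((\dim U-1)\langle1\rangle+\langle\det\beta\rangle\big)^{-1}.
\]
The rank and determinant of a form determine its class modulo $I^2$. So $s'_{U*U'}=s'_Us'_{U'}$ by \eqref{product form}. If $g_U=\id$, then $s'_U=1$ by Lemma~\ref{triples}(iii) and Proposition~\ref{clifford}. Hence $g_U\mapsto s'_U$ is a well defined splitting.

Now suppose that a splitting $g\mapsto\epsilon(g)^{-1}s(g)$ exists. Then
\[
\cl\tau(L,\,gL,\,gg'L)=\epsilon(g)\epsilon(g')\epsilon(gg')^{-1}.
\]
We may assume that $k$ is infinite. Restrict to the group $SL_2(k)$ acting on the coordinates $x_1,y_1$. We have $\epsilon(gg')=\epsilon(g)\epsilon(g')$ whenever $g$ or $g'$ is upper triangular. Unipotent upper triangular matrices are commutators of upper triangular ones, so $\epsilon$ is trivial on them. Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
u_\zeta=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix},\qquad
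d_\zeta=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad\zeta\in k^\times.
\]
The matrix $Ju_\zeta J$ has lower left entry $\zeta$, so it equals $u\,Jd_\zeta\,u'$ with $u,u'$ unipotent upper triangular. The vectors $(1,0)$, $(0,-\zeta)$, $(-1,\zeta)$ show that $\tau(L,JL,Ju_\zeta JL)=\langle-\zeta\rangle$. Taking $g=J$ and $g'=u_\zeta J$, we get
\[
\cl\langle-\zeta\rangle=\epsilon(J)\,\epsilon(d_\zeta)^{-1}.
\]
Since $\epsilon(d_\zeta)$ is multiplicative in $\zeta$, it follows that $\cl\langle1,-\zeta,-\zeta',\zeta\zeta'\rangle=1$ for all $\zeta,\zeta'$. So every quaternion algebra splits.

(ii) By Theorems~\ref{Br B} and~\ref{main}, the extension in (i) is the pullback of \eqref{sequence} along $\Sp(W)\to\PGSp(W)$.

(iii) Here $\BW(k)=\mathbb{Z}/2\mathbb{Z}$ is central and $\PGSp(W)=\Sp(W)/\{\pm\id\}$. The splitting from (i) sends $-\id$ to $s(-\id)$, which is trivial in $\Br(\Z)$ by Theorem~\ref{main}. So it descends to a splitting of \eqref{sequence}.
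\end{proof}

\begin{remark}
The central extension of $\Sp(W)$ by $\Witt(k)$ defined by the Maslov index is studied in \cite{PPS}. Theorem~\ref{Br B} identifies $\Br(\B)$ with its pushout along $\cl$, up to the sign convention for $\tau$.

Let $k\neq\mathbb{C}$ be a local field. The Weil index $\Witt(k)\to\mathbb{C}^\times$ factors through $\cl$, so it extends to a character of $\BW(k)$. The Weil index of $\tau(L,gL,gg'L)$ is the cocycle of the Weil representation, see \cite{LV,Th}. Thus the projective Weil representation of $\Sp(W)$ is a linear representation of the Brauer group $\Br(\B)$. For $k=\mathbb{R}$ we have $\BW(\mathbb{R})=\mathbb{Z}/8\mathbb{Z}$, and $\Br(\B)$ is the eightfold metaplectic extension of $\Sp_{2n}(\mathbb{R})$.
\end{remark}

\end{document}
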